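\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sL}{{\mathcal L}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bc}{{\mathbf c}}

\begin{document}
\title{Equivariant cobordism of flag varieties via independence of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiritchenko and Krishna that the
torus-equivariant cobordism ring of a complete flag variety is
$S\otimes_{S^W}S$ once the torsion index is inverted in the coefficients.
A single push-forward produces $|W|$ module generators, and Dedekind's lemma on
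the independence of characters does the rest. The same argument shows that $S$
is free over $S^W$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
Let $G$ be a split connected reductive group over a field $k$ of characteristic
zero, with split maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group
$W$. Write $S$ for the $T$-equivariant cobordism ring of a point. The main
theorem of Kiritchenko--Krishna \cite[Theorem~4.7]{KK} identifies
$\Omega^*_T(G/B)$ with $S\otimes_{S^W}S$ when the coefficients are in
$R=\Z[t_G^{-1}]$, where $t_G$ is the torsion index of $G$. In this paper, we
derive that theorem from the formal properties of cobordism and the Bruhat
decomposition.

Algebraic cobordism is due to Levine and Morel \cite{LM}, and its equivariant
version was built in \cite{Des}, \cite{Kr1} and \cite{HM}. The ordinary
cobordism of $G/B$ was studied in \cite{HK} and \cite{CPZ}. The proof in
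\cite{KK} passes to complex cobordism. It relies on a Leray--Hirsch theorem for
infinite complexes, on the identification of $MU^*(BG)$ with $S^W$, and on the
fact that Chern classes generate $H^*(G/B,R)$ ({\sl cf.} \cite{Dem}). An
analogue for motivic cobordism appears in \cite[Section~11]{Kr3}.
Calm\`es--Zainoulline--Zhong \cite[Section~10]{CZZ2} gave an algebraic proof,
which also covers other oriented theories. They restrict Bott--Samelson classes
to the fixed points in order to identify the equivariant ring with the dual of
the formal affine Demazure algebra. They then apply
\cite[Theorem~11.4]{CZZ1}, which rests on a basis of $S$ over $S^W$ constructed
with formal Demazure operators as in \cite{CPZ}.

Our proof (see Theorem~\ref{thm:Main}) has two steps. In
Section~\ref{section:EOC}, a push-forward and Nakayama's lemma provide $|W|$
elements $b_i\in S$ whose characteristic classes generate $\Omega^*_T(G/B)$
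over $S$. In Section~\ref{section:GB}, Dedekind's lemma shows that the square
matrix $(w(b_i))$ is nonsingular. This one fact yields the freeness of
$\Omega^*_T(G/B)$ over $S$, the injectivity of the restriction to the fixed
points, and the freeness of $S$ over $S^W$, so none of these has to be known in
advance. We use no topology, no Demazure operators, no resolutions of Schubert
varieties and no invariant theory of reflection groups. Nor do we use the
corresponding theorem for cohomology or Chow rings.

The individual devices have precedents. Lemma~\ref{lem:Nak} is a variant of
\cite[Theorem~3.4]{Kr2}, whose model for Chow groups is
\cite[Corollary~2.3]{Brion}. Pushing forward against a class of degree $t_G$
goes back to Grothendieck \cite{Gro}, and is used in \cite[Section~1]{Totaro}
and \cite[Section~11]{Kr3}. The rational case of Lemma~\ref{lem:transfer} is in
\cite{Kr2}, where it is deduced from a presentation of $\Omega^*(G/B)$. The
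linear algebra is that of Artin's treatment of Galois theory \cite{Artin}. It is
closest to Steinberg's proof of Pittie's theorem on representation rings
\cite{St}, where a system like \eqref{eqn:system} below is solved by means of an
explicit basis and its determinant. Our contribution is to combine these
devices so that no explicit basis and no computation is needed.

As in \cite{HM} and \cite{CZZ2}, we extend the coefficients \emph{before}
completing. This is also how the statement in \cite{KK} has to be understood:
Example~\ref{exm:PGL} shows that it fails for $PGL_2$ if one merely tensors the
completed integral groups with $R$.

\section{Recollection of cobordism and of the torsion index}\label{section:Rec}
This section fixes the notation and lists the facts that we take from the
literature. All schemes are quasi-projective over $k$.

\subsection{Ordinary cobordism}
By \cite{LM}, $\Omega^*$ is an oriented cohomology theory on smooth schemes,
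with a natural map to the Chow ring. In particular, it has pull-backs,
projective push-forwards and Chern classes. It satisfies transverse base change,
the projection formula, the projective bundle formula, and homotopy invariance
for torsors under vector bundles. The ring $\bL=\Omega^*(k)$ is a polynomial ring
over $\Z$ on generators of negative degree. For a closed subscheme $Z$ of any
scheme $Y$, there is an exact localization sequence
\[
\Omega_*(Z)\to\Omega_*(Y)\to\Omega_*(Y\setminus Z)\to 0.
\]

\subsection{The torsion index}
Put $X=G/B$, $d=\dim X$ and $N=|W|$, and let $o\in X$ be the base point. A
character $\chi$ of $T$ defines a one-dimensional representation $L_\chi$ of
$B$, and a $G$-equivariant line bundle $\sL_\chi$ on $X$ with fiber $L_\chi$ at
$o$. The {\sl torsion index} $t_G$ is the least positive integer for which
$t_G[o]\in CH^d(X)$ is a homogeneous integral polynomial of degree $d$ in the
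classes $c_1(\sL_\chi)$. The intersection numbers of these classes depend only on
the root datum, so the cohomology of the complex flag variety gives the same
integer.

Set $R=\Z[t_G^{-1}]$ and $\Lambda=\bL\otimes R$. From now on, $\Omega^*(Y)$
stands for the cobordism of $Y$ tensored with $R$.

\subsection{Equivariant cobordism}
Let $\Gamma$ be $G$ or $T$. Choose representations $V_j$ of $\Gamma$, with
$V_{j+1}=V_j\oplus V_j'$, and invariant open subsets $U_j\subset V_j$ on which
$\Gamma$ acts freely with quasi-projective quotient. We require that
$U_j\oplus V'_j\subset U_{j+1}$ and that the codimension of $V_j\setminus U_j$
increase strictly with $j$. For a smooth $\Gamma$-scheme $Y$, write
$Y\times^\Gamma U_j=(Y\times U_j)/\Gamma$ and
\begin{equation}\label{eqn:def}
\Omega^*_\Gamma(Y)=\bigoplus_{m\in\Z}\ \varprojlim_j\
\Omega^m(Y\times^\Gamma U_j).
\end{equation}
This does not depend on the choices, and it agrees with the definition through
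the coniveau filtration used in \cite{KK}. Products, pull-backs, projective
push-forwards and Chern classes are defined term by term, and they commute with
restriction to a subgroup (see \cite[Sections~3--5]{HM}). Restriction to the
trivial subgroup is the {\sl forgetful map}
$\Omega^*_\Gamma(Y)\to\Omega^*(Y)$, which we denote by $h\mapsto\bar h$.

Let $Y$ be a smooth $G$-scheme. Restricting to $T$ and pulling back to
$\{o\}\times Y$ gives a ring isomorphism
\begin{equation}\label{eqn:ind}
\Omega^*_G(X\times Y)\xrightarrow{\cong}\Omega^*_T(Y).
\end{equation}
Indeed, it is the limit of the pull-backs along the maps
$Y\times^TU_j\to Y\times^BU_j=(X\times Y)\times^GU_j$, and these are towers of
torsors under line bundles.

For the torus, fix a basis $\chi_1,\ldots,\chi_n$ of the characters and take
$U_j=(\A^j\setminus 0)^n$ for $j\ge1$, with $T$ acting on the $i$-th factor
through $\chi_i$. Put $x_\chi=c_1^T(L_\chi)$ and $t_i=x_{\chi_i}$. Since
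$U_j/T=(\P^{j-1})^n$, the projective bundle formula gives
\[
S:=\Omega^*_T(k)=\Lambda[[t_1,\ldots,t_n]],
\]
the ring of finite sums of homogeneous power series. It is an integral domain.
Let $I=(t_1,\ldots,t_n)$. The group $W$ acts on the $\Lambda$-algebra $S$, with
$w(x_\chi)=x_{w\chi}$. This action is faithful, because $W$ acts faithfully on
characters and $x_\chi\equiv\sum m_it_i$ modulo $I^2$ for $\chi=\sum m_i\chi_i$.

\section{Equivariant and ordinary cobordism}\label{section:EOC}
In this section, we show that generators of the $T$-equivariant cobordism can be
recognized in the ordinary cobordism, and that every ordinary class lifts to a
$G$-equivariant one.

\subsection{Torus actions}
We begin with a form of Nakayama's lemma.

\begin{lem}\label{lem:Nak}
Let $Y$ be a smooth $T$-scheme. \\
$(i)$ The forgetful map $\Omega^*_T(Y)\to\Omega^*(Y)$ is surjective. \\
$(ii)$ Let $h_1,\ldots,h_r\in\Omega^*_T(Y)$ be homogeneous elements whose images
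generate $\Omega^*(Y)$ as a $\Lambda$-module. Then they generate $\Omega^*_T(Y)$
as an $S$-module, and the forgetful map has kernel $I\,\Omega^*_T(Y)$.
\end{lem}
\begin{proof}
Put $H_j=\Omega^*(Y\times^TU_j)$ and $I_j=(t_1^j,\ldots,t_n^j)$, so that
$I_jH_j=0$. Since $U_1=T$, we have $H_1=\Omega^*(Y)$, and the projection to $H_1$
is the forgetful map. We claim that
\begin{equation}\label{eqn:tower}
H_{j+1}/I_jH_{j+1}\xrightarrow{\cong}H_j.
\end{equation}

To see this, pass from $U_{j+1}$ to $U_j$ by shrinking one factor at a time. At
the $i$-th step, a mixed quotient $P$ is replaced by $P'=\{z_{j+1}=0\}$, where
$z_1,\ldots,z_{j+1}$ are the coordinates of the $i$-th factor. These are sections
of a line bundle with first Chern class $t_i$, so $D=\{z_1=\cdots=z_j=0\}$ has
class $t_i^j$. The open sets $P\setminus D$ and $P\setminus P'$ are vector
bundles with zero sections $P'$ and $D$, respectively. By localization and
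homotopy invariance, $\Omega^*(P)$ surjects onto both $\Omega^*(P')$ and
$\Omega^*(D)$, and the kernel of the first surjection is the push-forward of
$\Omega^*(D)$. By the second surjection and the projection formula, this kernel
is $t_i^j\,\Omega^*(P)$. This proves \eqref{eqn:tower}, and $(i)$ follows.

By \eqref{eqn:tower}, we have $H_j/IH_j=H_1$. As $I$ acts nilpotently on $H_j$,
the $h_l$ generate every $H_j$ over $S$. Let $h\in\Omega^*_T(Y)$ be homogeneous.
Subtract a combination of the $h_l$ to make it vanish in $H_1$. Once it vanishes
in $H_j$, we can by \eqref{eqn:tower} subtract a combination with coefficients in
$I_j$ to make it vanish in $H_{j+1}$. The successive coefficients of $h_l$ may be
taken homogeneous of degree $\deg h-\deg h_l$. They then sum to an element
$a_l\in S$, and $h=\sum a_lh_l$. If $\bar h=0$, the first subtraction is not
needed, and all $a_l$ lie in $I$.
\end{proof}

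\subsection{Actions of $G$}
The Bruhat decomposition and the torsion index enter only through the next
statement.

\begin{lem}\label{lem:cells}
The $\Lambda$-module $\Omega^*(X)$ is generated by $N$ homogeneous elements, and
there is a class $u\in\Omega^d_G(X)$ with $\bar u=[o]$.
\end{lem}
\begin{proof}
The variety $X$ has a filtration by closed subsets whose successive differences
are $N$ affine spaces. Localization and homotopy invariance give one generator
for each of these cells, of degree equal to its codimension. The only cell of
codimension $d$ is $o$, and $\Lambda$ vanishes in positive degrees. Hence
$\Omega^d(X)=R\,[o]$, which injects into $CH^d(X)\otimes R$. To obtain $u$, take
the polynomial in the definition of $t_G$, evaluate it on the classes
$c_1^G(\sL_\chi)$ and divide by $t_G$.
\end{proof}

\begin{lem}\label{lem:transfer}
For every smooth $G$-scheme $Y$, the forgetful map
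$\Omega^*_G(Y)\to\Omega^*(Y)$ is surjective.
\end{lem}
\begin{proof}
Let $p$ and $q$ be the projections of $X\times Y$ to $X$ and $Y$, and let
$\iota:Y\to X\times Y$ be the inclusion of $\{o\}\times Y$. Let
$y\in\Omega^m(Y)$. By Lemma~\ref{lem:Nak}$(i)$ and \eqref{eqn:ind}, there is
$h\in\Omega^m_G(X\times Y)$ with $\iota^*\bar h=y$. Put
$b=q_*(p^*u\cdot h)\in\Omega^m_G(Y)$. Since $p^*\bar u=\iota_*(1)$, the projection
formula gives
\[
\bar b=q_*\bigl(\iota_*(1)\cdot\bar h\bigr)=q_*\iota_*\iota^*\bar h=y.\qedhere
\]
\end{proof}

\section{Equivariant cobordism of the flag variety}\label{section:GB}
We now prove the main theorem, and then explain the role of the coefficients.

\subsection{The Borel presentation}
We identify $S$ with $\Omega^*_G(X)$ by taking $Y$ to be a point in
\eqref{eqn:ind}. Restriction from $G$ to $T$ then becomes the
{\sl characteristic homomorphism}
\[
\bc:S\to\Omega^*_T(X),\qquad \bc(x_\chi)=c_1^T(\sL_\chi).
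\]
For $w\in W$, let $\rho_w:\Omega^*_T(X)\to S$ be the pull-back to the $T$-fixed
point $wo$. It is a map of $S$-algebras, where $S$ acts on $\Omega^*_T(X)$ through
the structure map of $X$.

\begin{lem}\label{lem:fixed}
We have $\rho_w(\bc(f))=w(f)$ for all $f\in S$ and $w\in W$.
\end{lem}
\begin{proof}
The torus acts on the fiber of $\sL_\chi$ at $wo$ through $w\chi$. Hence the
$\Lambda$-algebra maps $\rho_w\circ\bc$ and $w$ agree on the polynomials in the
$t_i$. Both preserve every $I^m$, so they agree modulo every $I^m$ and are equal.
\end{proof}

Recall Dedekind's lemma \cite{Artin}: distinct ring homomorphisms from a ring to
a field $K$ are linearly independent over $K$.

\begin{thm}\label{thm:Main}
With coefficients in $R=\Z[t_G^{-1}]$, the formula
$\Psi(a\otimes f)=a\cdot\bc(f)$ defines an isomorphism of graded $S$-algebras
\[
\Psi:S\otimes_{S^W}S\xrightarrow{\cong}\Omega^*_T(G/B).
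\]
Moreover, $S$ is a free $S^W$-module of rank $|W|$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:cells} and \ref{lem:transfer}, there are homogeneous elements
$b_1,\ldots,b_N$ of $S=\Omega^*_G(X)$ whose images generate $\Omega^*(X)$ over
$\Lambda$. By Lemma~\ref{lem:Nak}$(ii)$, the classes $\bc(b_i)$ generate
$\Omega^*_T(X)$ over $S$. Thus for every $f\in S$ we can write
$\bc(f)=\sum a_i\bc(b_i)$ with $a_i\in S$. Applying $\rho_w$, we get
\begin{equation}\label{eqn:system}
w(f)=\sum_{i=1}^N a_i\,w(b_i)\qquad\text{for all } w\in W.
\end{equation}

Let $K$ be the fraction field of $S$. The $N\times N$ matrix $M=(w(b_i))$ is
invertible over $K$. Indeed, suppose that elements $\lambda_w\in K$ satisfy
$\sum_w\lambda_w w(b_i)=0$ for all $i$. Then $\sum_w\lambda_ww(f)=0$ for all
$f\in S$ by \eqref{eqn:system}. As $W$ acts faithfully, Dedekind's lemma forces
all $\lambda_w$ to vanish.

It follows that the composite
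\[
S^N\xrightarrow{\ (\bc(b_i))\ }\Omega^*_T(X)\xrightarrow{\ (\rho_w)\ }
\prod_{w\in W}S,
\]
whose matrix is $M$, is injective. The first arrow is surjective. Hence the
$\bc(b_i)$ form an $S$-basis, and the second arrow is injective. For $f\in S^W$,
the elements $\bc(f)$ and $f\cdot1$ have the same image under the second arrow,
so they are equal. Thus $\Psi$ is well defined.

It also follows that $(a_i)$ is the only solution of \eqref{eqn:system}. Applying
$v\in W$ to these equations gives $vw(f)=\sum v(a_i)\,vw(b_i)$ for all $w$, so
$(v(a_i))$ is a solution as well. Hence $a_i\in S^W$. The equation for $w=1$ reads
$f=\sum a_ib_i$, so the $b_i$ generate $S$ over $S^W$.

The $S$-linear map $\Psi$ therefore takes the generators $1\otimes b_i$ to the
basis $\bc(b_i)$, and so it is an isomorphism. Finally, the $b_i$ are linearly
independent over $S^W$ because the $\bc(b_i)$ are.
\end{proof}

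The presentation of the ordinary cobordism ring \cite[Corollary~4.8]{KK} comes
with it.

\begin{cor}\label{cor:ord}
With coefficients in $R$, there is an isomorphism of $\Lambda$-algebras
$\Lambda\otimes_{S^W}S\cong\Omega^*(G/B)$.
\end{cor}
\begin{proof}
Tensor $\Psi$ over $S$ with $S/I=\Lambda$ and apply Lemma~\ref{lem:Nak}.
\end{proof}

\subsection{The role of the coefficients}
In this subsection, which is not needed for the proof above, all cobordism
groups, including $S$, have integral coefficients. If $t_G>1$, tensoring with $R$
does not commute with the limit in \eqref{eqn:def}. The following example shows
that the order we have used is necessary.

\begin{exm}\label{exm:PGL}
Let $G=PGL_2$, so that $X=\P^1$ and $W=\{1,s\}$. The weight $\chi$ of the tangent
line at $o$ generates the character group. The bundle $\sL_\chi$ has degree $2$,
so $t_G=2$. We have $S=\bL[[t]]$ with $t=x_\chi$, and $s(t)$ is the formal inverse
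of $t$.

Define a ring homomorphism $\phi$ from $S$ to the $2$-adic integers by
specializing the universal formal group law to $x+y-xy$ and setting $t=2$. The
formal inverse for this law is $-t/(1-t)$, whose value at $2$ is again $2$. Hence
$\phi\circ s=\phi$. By Lemma~\ref{lem:fixed}, whose proof works integrally, the
additive map $\phi\circ(\rho_1-\rho_s)$ kills every product $a\cdot\bc(f)$. But it
sends the equivariant class of $o$ to $\phi(t-0)=2$. So no nonzero integer
multiple of this class is a sum of such products, and $\Psi\otimes\Z[1/2]$ is not
surjective.
\end{exm}

\begin{remk}
If one wishes to keep the integral limit, it suffices to invert a single
invariant power series whose constant term is a power of $t_G$. Indeed,
Lemma~\ref{lem:Nak} holds integrally, so $N$ homogeneous generators of
$\Omega^*(X)$ lift to generators $h_i$ of $\Omega^*_T(X)$. Without the division by
$t_G$, the proofs of Lemmas~\ref{lem:cells} and \ref{lem:transfer} give
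$b_i\in S$ with $\bar b_i=t_G\bar h_i$. Thus $\bc(b_i)=\sum_l a_{il}h_l$, where
$(a_{il})$ is congruent modulo $I$ to $t_G$ times the identity matrix. Let
$\delta\in S^W$ be the product of the $W$-conjugates of $\det(a_{il})$. The
$\bc(b_i)$ generate $\Omega^*_T(X)[\delta^{-1}]$, and the proof of
Theorem~\ref{thm:Main}, with $a_i\in S[\delta^{-1}]$, gives
$S[\delta^{-1}]\otimes_{S^W}S\cong\Omega^*_T(X)[\delta^{-1}]$.
\end{remk}

\begin{thebibliography}{99}

\bibitem{Artin} E. Artin, {\sl Galois theory}, 2nd ed., Notre Dame Mathematical
Lectures {\bf 2}, 1944.

\bibitem{Brion} M. Brion, {\sl Equivariant Chow groups for torus actions},
Transform. Groups {\bf 2} (1997), 225--267.

\bibitem{CPZ} B. Calm\`es, V. Petrov, K. Zainoulline, {\sl Invariants, torsion
indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm.
Sup\'er. (4) {\bf 46} (2013), 405--448.

\bibitem{CZZ1} B. Calm\`es, K. Zainoulline, C. Zhong, {\sl A coproduct structure
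on the formal affine Demazure algebra}, Math. Z. {\bf 282} (2016), 1191--1218;
arXiv:1209.1676.

\bibitem{CZZ2} B. Calm\`es, K. Zainoulline, C. Zhong, {\sl Equivariant oriented
cohomology of flag varieties}, Doc. Math., Extra Volume Merkurjev (2015),
113--144; arXiv:1409.7111.

\bibitem{Dem} M. Demazure, {\sl Invariants sym\'etriques entiers des groupes de
Weyl et torsion}, Invent. Math. {\bf 21} (1973), 287--301.

\bibitem{Des} D. Deshpande, {\sl Algebraic cobordism of classifying spaces},
arXiv:0907.4437.

\bibitem{Gro} A. Grothendieck, {\sl Torsion homologique et sections
rationnelles}, S\'eminaire C. Chevalley, Anneaux de Chow et applications, 1958,
Expos\'e 5.

\bibitem{HM} J. Heller, J. Malag\'on-L\'opez, {\sl Equivariant algebraic
cobordism}, J. Reine Angew. Math. {\bf 684} (2013), 87--112; arXiv:1006.5509.

\bibitem{HK} J. Hornbostel, V. Kiritchenko, {\sl Schubert calculus for algebraic
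cobordism}, J. Reine Angew. Math. {\bf 656} (2011), 59--85.

\bibitem{KK} V. Kiritchenko, A. Krishna, {\sl Equivariant cobordism of flag
varieties and of symmetric varieties}, Transform. Groups {\bf 18} (2013),
391--413; arXiv:1104.1089. We follow the arXiv numbering; the main theorem is
Theorem~5.1 in the journal.

\bibitem{Kr1} A. Krishna, {\sl Equivariant cobordism of schemes}, Doc. Math.
{\bf 17} (2012), 95--134.

\bibitem{Kr2} A. Krishna, {\sl Equivariant cobordism for torus actions}, Adv.
Math. {\bf 231} (2012), 2858--2891; arXiv:1010.6182.

\bibitem{Kr3} A. Krishna, {\sl The motivic cobordism for group actions},
arXiv:1206.5952.

\bibitem{LM} M. Levine, F. Morel, {\sl Algebraic cobordism}, Springer Monographs
in Mathematics, Springer, Berlin, 2007.

\bibitem{St} R. Steinberg, {\sl On a theorem of Pittie}, Topology {\bf 14}
(1975), 173--177.

\bibitem{Totaro} B. Totaro, {\sl The torsion index of the spin groups}, Duke
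Math. J. {\bf 129} (2005), 249--290.

\end{thebibliography}

\end{document}
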